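\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Twelve torsion points]%
      {The optimal Manin--Mumford bound for genus two curves of large height}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A torsion packet on a curve is a maximal set of points whose differences are
  torsion in the Jacobian. We show that the curves of genus~$2$ in characteristic
  zero that have a torsion packet with more than $12$ points are all defined
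  over~$\bar{\Q}$ and have bounded height. So, up to geometric isomorphism, only
  finitely many of them are defined over number fields of any given degree.
  The number~$12$ is best possible in each of these statements.
  The main step is the determination of the exact Manin--Mumford bound in genus~$2$
  over complex function fields, where the bound in the literature is~$76$.

  For bielliptic curves, the question is one about simultaneous torsion in the
  Legendre family. In this setting we prove two conjectures of Stoll: the pairs
  $(\alpha,\beta)$ that are torsion $x$-coordinates on two different Legendre
  curves have bounded height, and only finitely many have degree below a given bound.
\end{abstract}

\maketitle


\section{Introduction}

For distinct $\alpha, \beta \in \C \setminus \{0,1\}$, let $T(\alpha,\beta)$
consist of those $\lambda \in \C \setminus \{0,1\}$ for which $\alpha$ and~$\beta$
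are both $x$-coordinates of torsion points on
\[ E_\lambda \colon y^2 = x(x-1)(x-\lambda) \,. \]
These sets are finite by work of Masser and Zannier~\cite{MZ}.
Stoll~\cite{Stoll} proved that $\#T(\alpha,\beta) \ge 2$ forces $\alpha$ and~$\beta$
to be algebraic, and he conjectured that it even forces their heights to be bounded.

Both statements belong to a larger problem. Let $C$ be a curve of genus~$2$ over an
algebraically closed field of characteristic zero, with Jacobian~$J$ and
hyperelliptic involution~$\iota$. Call two points of~$C$ equivalent if their
difference is torsion in~$J$; the equivalence classes are the \emph{torsion packets}.
The six Weierstrass points lie in one packet, the \emph{hyperelliptic} one.
If $\lambda \neq \mu$ are in~$T(\alpha,\beta) \setminus \{\alpha,\beta\}$, then the
normalized fiber product of $E_\lambda$ and~$E_\mu$ over the $x$-line is a bielliptic
curve of genus~$2$ whose hyperelliptic packet has at least $6+4+4 = 14$ points;
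see~\cite[Section~3]{FS}. So one is led to ask how large a torsion packet on an
arbitrary curve of genus~$2$ can be, once a set of bounded height is left aside.

Torsion packets are finite by Raynaud's theorem~\cite{Raynaud}.
DeMarco, Krieger and Ye~\cite{DKY} proved that the hyperelliptic packets of
bielliptic curves of genus~$2$ have bounded size. Dimitrov, Gao and
Habegger~\cite[Corollary~1.3]{DGH} obtained a bound that depends only on the genus
for all curves of sufficiently large height, and K\"uhne~\cite{Kuehne} removed the
condition on the height. These papers do not give numerical bounds. For curves that
cannot be defined over~$\bar{\Q}$, Looper, Silverman and Wilms~\cite{LSW} found an
explicit bound, which is~$76$ in genus~$2$. In the other direction,
Poonen~\cite{Poonen} constructed infinitely many curves of genus~$2$ with a packet
of at least $22$ points, and Stoll found one with~$34$; see~\cite{FS}.

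We determine the exact bound in genus~$2$, both in the setting of~\cite{LSW} and in
that of~\cite[Corollary~1.3]{DGH}. Our main result is the following
(Theorems \ref{T:main} and~\ref{T:height}).

\begin{quote} \itshape
  There is a constant~$B$ such that every curve of genus~$2$ in characteristic zero
  with a torsion packet of more than $12$ points is defined over~$\bar{\Q}$ and has
  height at most~$B$.
\end{quote}

There is no hypothesis on the Jacobian or on the packet. It follows that, for
each~$d$, all but finitely many curves of genus~$2$ over number fields of degree at
most~$d$ have at most $12$ points in each of their geometric torsion packets
(Corollary~\ref{C:deg}). A non-isotrivial curve over~$\Q(t)$ attains the bound
(Example~\ref{E:twelve}). Note that a dimension count gives the wrong answer here.
Each pair of non-Weierstrass points in the hyperelliptic packet is one condition on
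the three-dimensional moduli space, which would allow only $10$ points along a
one-parameter family. By Poonen's examples, `bounded height' cannot be improved to
`finite'. We do not obtain a bound for the packets of the exceptional curves, and
we have not computed~$B$.

The proof has a local and a global part. The local part, in Section~\ref{S:local},
treats curves that degenerate to two rational curves meeting in three points.
It compares leading terms of Puiseux expansions. This is the idea of Stoll's proof
of~\cite[Proposition~17]{Stoll}, with a theta function in two variables in place
of the Tate parameterization. (For other uses of degenerate reduction in bounding
torsion packets, see~\cite{KRZB}.) The global part, in Section~\ref{S:global}, shows
that a non-isotrivial family with $13$ points in a packet has a degeneration of this
type. Here we follow~\cite{LSW} in summing Zhang's admissible pairing over pairs of
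points. Section~\ref{S:exact} combines the two parts and gives the example.
In Section~\ref{S:height} we pass to number fields by means of the height inequality
of~\cite{DGH}. Stoll's conjectures are proved in Section~\ref{S:Legendre}, and the
last section discusses what remains open.


\section{Torsion packets at a place of theta type} \label{S:local}

Let $K = \bigcup_{n \ge 1} \C(\!(\tau^{1/n})\!)$, with valuation~$v$ such that
$v(\tau) = 1$, and let $\fm$ be the maximal ideal of its valuation ring.
Each computation below takes place in one of the complete fields $\C(\!(\tau^{1/n})\!)$.
We write $x = O(y)$ if $v(x) \ge v(y)$, $x = o(y)$ if $v(x) > v(y)$, and $x \sim y$
if $x - y = o(y)$. Let $U \subseteq \C^\times$ be the unit circle and put
$R = \R \oplus \fm$. Every element of~$K^\times$ has a unique expression
$\zeta \tau^a \exp(w)$ with $\zeta \in U$, $a \in \Q$ and $w \in R$.

We say that a curve $C$ of genus~$2$ over~$K$ has \emph{theta type} if its stable
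reduction consists of two smooth rational curves meeting in three points.
The aim of this section is the following result.

\begin{proposition} \label{P:local}
  If $C$ has theta type, then every torsion packet in~$C(K)$ has at most $12$ points.
\end{proposition}

We recall the uniformization of the Jacobian of a Mumford curve;
see~\cite{MD} and~\cite[Chapter~VI]{GvdP}.
Indices $i$ and~$j$ run through $1, 2, 3$ and are read modulo~$3$, and
$\bu_1, \bu_2, \bu_3$ is the standard basis of~$\Z^3$.
Let $\ell_i \in \Q_{>0}$ be the thicknesses of the nodes, and put
$\ell = \min_i \ell_i$. The first homology group of the dual graph is
$\{m \in \Z^3 : \sum m_i = 0\}$. The period pairing on this group is symmetric,
so it can be written as $(m,m') \mapsto \prod q_i^{m_i m'_i}$ with $q_i \in K^\times$,
and we have $v(q_i) = \ell_i$. Then
\[ J(K) = \mathbb{T}/\Lambda \,, \qquad \text{where} \quad
   \mathbb{T} = (K^\times)^3/K^\times \quad\text{and}\quad
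   \Lambda = \bigl\{(q_i^{m_i})_i : m \in \Z^3, \textstyle\sum m_i = 0\bigr\} \,.
\]
The series
\[ \theta(X) = \sum_{\substack{n \in \Z^3 \\ n_1 + n_2 + n_3 = 1}}
                 \prod_{i} q_i^{n_i(n_i-1)/2} X_i^{n_i}
\]
is homogeneous of degree~$1$, and translation by~$(q_i^{m_i})_i \in \Lambda$ multiplies
it by $\prod q_i^{-m_i(m_i-1)/2} X_i^{-m_i}$. So it is a theta function for the
principal polarization, and its zero set in~$J(K)$ is a translate of~$C(K)$.
We therefore have to count the zeros of~$\theta$ in a coset of the torsion subgroup.

\begin{lemma} \label{L:trop}
  Modulo~$\Lambda$ and scaling, every zero~$X$ of~$\theta$ satisfies
  $v(X) = t \ell_i \bu_i$ for some~$i$ and some rational $t \in [0,1]$.
\end{lemma}

\begin{proof}
  Let $\varphi(n)$ be the valuation of the term of~$\theta(X)$ with index~$n$.
  Its minimum is attained at two indices $n \neq n'$. Choose $i$ and~$j$ such that
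  $n'_i - n_i$ is maximal and $n'_j - n_j$ is minimal. If $n' - n \neq \bu_i - \bu_j$,
  then one of these two differences has absolute value at least~$2$, and strict
  convexity in each variable gives the contradiction
  \[ \varphi(n + \bu_i - \bu_j) + \varphi(n' - \bu_i + \bu_j) < \varphi(n) + \varphi(n') \,. \]
  So after translating by~$\Lambda$, renumbering and scaling, we can assume that
  $\{n,n'\} = \{\bu_1,\bu_2\}$ and $v(X_1) = v(X_2) = 0$. Now $\varphi(0,0,1) \ge 0$
  and $\varphi(1,1,-1) \ge 0$ say that $0 \le v(X_3) \le \ell_3$.
\end{proof}

Write $q_i = \xi_i \tau^{\ell_i} \exp(\ell_i z_i)$ with $\xi_i \in U$ and $z_i \in R$.
Replacing $\tau$ by~$\tau \exp(c)$ for a suitable $c \in R$, we arrange that
$\sum z_i = 0$. From now on $\tau$ is fixed, and for $x \in K^\times$ we denote
by~$|x|$ the \emph{complex absolute value of the leading coefficient} of~$x$.
For $r \in \Q$, put $q_i^{[r]} = \tau^{r \ell_i} \exp(r \ell_i z_i)$.
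The preimage in~$\mathbb{T}$ of the torsion subgroup is contained in
\[ \Gamma = \bigl\{(\zeta_i q_i^{[r_i]})_i
                    : \zeta_i \in U,\; r \in \Q^3,\; \textstyle\sum r_i = 0\bigr\} \,.
\]
We fix a coset of~$\Gamma$. The map $r \mapsto (r_i \ell_i)_i$ is a bijection from
$\{r \in \Q^3 : \sum r_i = 0\}$ to $\Q^3/\Q(1,1,1)$. So the coset contains a point
$(\exp(y_i))_i$ with $y \in R^3$ and $\sum y_i = 0$. Define $H$ and $y' \in R^3$ by
\begin{equation} \label{E:yy}
  1/H = 1/\ell_1 + 1/\ell_2 + 1/\ell_3 \qquad\text{and}\qquad y + y' = H z \,.
\end{equation}
The bijection sends $r = t \bu_i - (tH/\ell_j)_j$ to $t \ell_i \bu_i$. Hence the points
of the coset with $v(X) = t \ell_i \bu_i$ are given by
\begin{equation} \label{E:points}
  X_i = \zeta_i q_i^{[t]} \exp(w_i), \quad X_j = \zeta_j \exp(w_j) \text{\ for $j \neq i$},
  \qquad\text{where}\quad w = (1-t) y - t y'
\end{equation}
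and $\zeta_1, \zeta_2, \zeta_3 \in U$. The involution~$\iota_i$ that sends $X_i$
to~$q_i/X_i$ and inverts the other two coordinates multiplies~$\theta$ by a monomial.
It transforms a point~\eqref{E:points} with data $(y,y',t)$ into one with data $(y',y,1-t)$.

Let $\nu$ and~$\nu'$ be the numbers of zeros of~$\theta$ of the form~\eqref{E:points}
with $t = 0$ and with $t = 1$, respectively. For these two values the choice of~$i$
is irrelevant modulo~$\Lambda$. Let $N_i$ be the number of zeros \emph{on edge~$i$},
that is, of the form~\eqref{E:points} with $0 < t < 1$. By Lemma~\ref{L:trop},
it suffices to show that
\[ \nu + \nu' + N_1 + N_2 + N_3 \le 12 \,. \]
Interchanging $y$ and~$y'$ interchanges $\nu$ and~$\nu'$ and preserves each~$N_i$.

For $t = 0$ we have the expansion
\begin{equation} \label{E:vertex}
  \theta(X) = X_1 + X_2 + X_3 + \sum_i q_i \frac{X_1 X_2 X_3}{X_i^2} + o(\tau^\ell) \,.
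\end{equation}
At a zero, the leading coefficients of the~$X_i$ form a triangle whose side lengths
are prescribed by~$y$. Up to rotation there are at most two such triangles. So
\[ \nu \le 2 \qquad\text{and}\qquad \nu' \le 2 \,. \]

Now let $0 < t < 1$, say on edge~$3$. The terms of~$\theta$ with $n_3 = 0$ can be
grouped in pairs, each divisible by $X_1 + X_2$, and every pair other than $X_1 + X_2$
has a factor~$q_1 q_2$. A term with $n_3 \ge 1$ other than~$X_3$ has $n_1 < 0$
or $n_2 < 0$, so it is $O(\tau^\ell X_3)$. The terms with $n_3 \le -1$ correspond to
these under~$\iota_3$. Therefore
\[ \theta(X) = (X_1 + X_2)\bigl(1 + O(\tau^\ell)\bigr) + X_3 \bigl(1 + O(\tau^\ell)\bigr)
                + \frac{q_3 X_1 X_2}{X_3} \bigl(1 + O(\tau^\ell)\bigr) \,.
\]
In particular, $X_1 \sim -X_2$ at a zero. Returning to general~$i$, we put
\[ A_i = y_{i+1} - y_{i+2}, \qquad A'_i = y'_{i+1} - y'_{i+2}, \qquad
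   \delta = \delta_i(t) = (1-t) A_i - t A'_i \,.
\]
We see that a zero on edge~$i$ has $\delta \in \fm$ and can be scaled so that
\begin{equation} \label{E:norm}
  X_{i+1} = \exp(\delta/2), \qquad X_{i+2} = -\exp(-\delta/2), \qquad
  X_i = \zeta q_i^{[t]} \exp(3 w_i/2)
\end{equation}
with $\zeta \in U$. It then satisfies
\begin{equation} \label{E:edge}
  2 \sinh(\delta/2) = -X_i \bigl(1 + O(\tau^\ell)\bigr)
                       + \frac{q_i}{X_i} \bigl(1 + O(\tau^\ell)\bigr) \,.
\end{equation}

\begin{lemma} \label{L:edge}
  We have $N_i \le 4$. Moreover, with $\sigma_i = \min\{v(A_i), v(A'_i)\}$:
  \begin{enumerate}[\upshape(1)]
    \item If $N_i \ge 3$, then $v(A_i) = v(A'_i) = \sigma_i$ and $0 < \sigma_i < \ell_i/2$,
          and there is a zero on edge~$i$ with $t = \sigma_i/\ell_i$ or
          $t = 1 - \sigma_i/\ell_i$.
    \item If $N_i = 4$, then both of these values of~$t$ occur, and $A'_i \sim A_i$.
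  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{E:edge}, we have $\delta \sim -X_i$ if $t < 1/2$ and $\delta \sim q_i/X_i$
  if $t > 1/2$. Either relation determines~$\zeta$. So a value $t \neq 1/2$ carries at
  most one zero, and only if $v(\delta) = \ell_i \min\{t, 1-t\}$. A zero with $t = 1/2$
  requires $v(\delta) \ge \ell_i/2$. Comparing coefficients of~$\tau^{\ell_i/2}$ then
  gives a quadratic equation for~$\zeta$, so there are at most two such zeros.

  If $\sigma_i \ge \ell_i/2$, then only $t = 1/2$ can occur, and $N_i \le 2$.
  Let $\sigma_i < \ell_i/2$. We have $v(\delta_i(t)) = \sigma_i$ for all $t \in (0,1)$
  with at most one exception~$t^*$, and $t^*$ exists only if $v(A_i) = v(A'_i)$.
  The values $t \neq t^*$ contribute nothing if $\sigma_i = 0$; otherwise they contribute
  at most one zero at each of $\sigma_i/\ell_i$ and $1 - \sigma_i/\ell_i$, and no others.
  The value~$t^*$ contributes at most one zero unless $t^* = 1/2$. In the latter case
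  it contributes at most two, and $A'_i \sim A_i$. All claims follow.
\end{proof}

So far we have the bound~$16$. To reach~$12$ we show that the vertices and the edges
cannot all be close to full.

\begin{proof}[Proof of Proposition~\ref{P:local}]
  Assume that $\nu + \nu' + N_1 + N_2 + N_3 \ge 13$. Then $\sum N_i \ge 9$, so
  $N_i \ge 3$ for at least two indices. By Lemma~\ref{L:edge}, $A_i, A'_i \in \fm$
  for these. Since the entries of~$y$ and of~$y'$ sum to zero, $y$, $y'$ and~$z$
  all lie in~$\fm^3$. Hence $|q_i| = 1$, and $|X_i| = 1$ in~\eqref{E:norm}. This gives
  \begin{equation} \label{E:one}
    |\delta_i(t)| = 1 \qquad \text{whenever there is a zero on edge~$i$ at $t \neq 1/2$.}
  \end{equation}
  Also, the triangles above are equilateral. So a zero with $t = 0$ has the form
  $X_i = \omega^i \exp(y_i)$ with a primitive cube root of unity~$\omega$,
  and~\eqref{E:vertex} becomes
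  \begin{equation} \label{E:omega}
    \sum_i \omega^i \bigl(\exp(y_i) + q_i\bigr) = o(\tau^\ell) \,.
  \end{equation}
  By symmetry we can assume that $\nu \ge \nu'$. Since $\sum N_i \le 12$, we have $\nu \ge 1$.

  \smallskip
  \emph{First case: $\nu = 2$.} Here \eqref{E:omega} holds for both choices of~$\omega$,
  so $\exp(y_i) + q_i$ is independent of~$i$ up to~$o(\tau^\ell)$. In particular,
  $v(A_i) \ge \ell$ for all~$i$. By Lemma~\ref{L:edge}, $N_i \ge 3$ now implies
  $\ell_i > 2\ell$. Number the edges so that $\ell_1 = \ell$ and $N_2 \le N_3$.
  Then $N_1 \le 2$, hence $N_2 \ge 3$ and $N_3 = 4$. It follows that $\ell_2 > \ell$
  and therefore $A_3 = y_1 - y_2 \sim -q_1$. By Lemma~\ref{L:edge}~(2), there is a zero
  on edge~$3$ with $0 < t < 1/2$, and $\delta_3(t) \sim (1-2t) A_3$.
  So $|\delta_3(t)| = 1 - 2t < 1$, contradicting~\eqref{E:one}.

  \smallskip
  \emph{Second case: $\nu = 1$.} Now $\sum N_i \ge 11$, so we can assume that
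  $N_1 = N_2 = 4$ and $N_3 \ge 3$. Let $\omega$ be the cube root of unity that belongs
  to the zero with $t = 0$, and write
  \[ y_i = a \omega^i + b \omega^{2i} \qquad\text{with $a, b \in \fm$.} \]
  Put $\sigma = \min\{v(a), v(b)\} = \min_i v(A_i)$. Lemma~\ref{L:edge}, applied to a
  shortest edge, gives $0 < \sigma < \ell/2$. Expanding~\eqref{E:omega}, we find
  $3b + \tfrac{3}{2} a^2 = o(\tau^{2\sigma})$. Thus $v(a) = \sigma$ and $b \sim -a^2/2$, and
  \begin{equation} \label{E:A}
    A_i = (\omega - \omega^2)(a \omega^i - b \omega^{2i})
        = (\omega - \omega^2)\, a \omega^i \bigl(1 + \tfrac{1}{2} a \omega^i + o(a)\bigr) \,.
  \end{equation}
  So $\sigma_i = \sigma$ and $|A_i| = \sqrt{3}\,|a|$ for all~$i$. We know that
  $A'_i \sim A_i$ for $i = 1, 2$, and $\sum A_i = \sum A'_i = 0$ gives the same for $i = 3$.
  Now Lemma~\ref{L:edge}~(1) and~\eqref{E:one} yield $(1 - 2\sigma/\ell_i) \sqrt{3}\,|a| = 1$
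  for each~$i$. Hence $\ell_1 = \ell_2 = \ell_3 = \ell$. We fix $t = \sigma/\ell$ for the
  rest of the proof, so that
  \begin{equation} \label{E:a}
    (1 - 2t) \sqrt{3}\,|a| = 1 \,.
  \end{equation}

  We claim that $y' = y$. Otherwise put $\eta = y - y'$ and let $\kappa$ be the least
  valuation of an entry of~$\eta$. Let $i \in \{1,2\}$. Let $X$ be the zero on edge~$i$
  at~$t$, and let $X'$ be the image under~$\iota_i$ of the zero at~$1-t$. Both have the
  form~\eqref{E:norm}, with data $(y,y',t)$ and $(y',y,t)$, respectively. Marking the
  quantities that belong to~$X'$ with a prime, we have $w - w' = \eta$ and
  $\delta \sim (1-2t) A_i \sim \delta'$. So $X_i \sim X'_i$, which gives $\zeta = \zeta'$.
  Therefore $X'_j = X_j (1 + O(\tau^\kappa))$ for all~$j$. All terms of~$\theta(X)$ other
  than $X_{i+1}$ and~$X_{i+2}$ have positive valuation, so
  \[ 0 = \theta(X) - \theta(X') = 2 \sinh(\delta/2) - 2 \sinh(\delta'/2) + o(\tau^\kappa)
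       = \eta_{i+1} - \eta_{i+2} + o(\tau^\kappa) \,.
  \]
  This holds for $i = 1$ and $i = 2$, and $\sum \eta_j = 0$. So all entries of~$\eta$
  are~$o(\tau^\kappa)$, which is absurd. This proves the claim.

  It follows that $w = (1-2t) y$ and, by~\eqref{E:yy}, that $z = 6y/\ell$. For $i = 1, 2$,
  the zero on edge~$i$ at~$t$ therefore has $\delta = (1-2t) A_i$,
  \[ X_i = \zeta_i \tau^\sigma \exp\bigl((\tfrac{3}{2} + 3t) y_i\bigr)
     \qquad\text{and}\qquad
     q_i/X_i^2 = \gamma_i \tau^{\ell - 2\sigma} \bigl(1 + O(a)\bigr)
  \]
  with $\zeta_i, \gamma_i \in U$. We insert this and~\eqref{E:A} into~\eqref{E:edge}.
  Since $\tau^\ell$ and~$\delta^2$ are~$o(a)$, the result is
  \[ -(1-2t)(\omega - \omega^2)\, a \tau^{-\sigma}
       = \zeta_i \omega^{-i}
         \bigl(1 + (1 + 3t)\, a \omega^i - \gamma_i \tau^{\ell - 2\sigma} + o(a)\bigr) \,.
  \]
  The left hand side does not depend on~$i$. So $\zeta_1 \omega^{-1} = \zeta_2 \omega^{-2}$,
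  and then
  \[ (1 + 3t)(\omega - \omega^2)\, a \sim (\gamma_1 - \gamma_2) \tau^{\ell - 2\sigma} \,. \]
  Comparing valuations gives $t = 1/3$. By~\eqref{E:a}, the leading coefficient on the
  left then has absolute value $(1+3t)/(1-2t) = 6$, whereas $|\gamma_1 - \gamma_2| \le 2$.
  This contradiction finishes the proof.
\end{proof}


\section{Existence of a place of theta type} \label{S:global}

Let $F$ be the function field of a smooth projective curve over~$\C$.

\begin{proposition} \label{P:global}
  Let $C$ be a non-isotrivial curve of genus~$2$ over~$F$ with semistable reduction
  everywhere. If $C(F)$ contains $13$ points of one torsion packet, then $C$ has theta
  type at some place of~$F$.
\end{proposition}

We use Zhang's admissible pairing $(\cdot,\cdot)_a$ and recall what we need
from~\cite{Zhang}. For a place~$v$, let $G_v$ be the metrized reduction graph,
$r_v$ its resistance function and $\mu_v$ its admissible measure. The associated
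Green function is
\begin{equation} \label{E:green}
  g_v(x,y) = -\tfrac{1}{2} r_v(x,y)
             + \tfrac{1}{2} \int \bigl(r_v(x,\cdot) + r_v(y,\cdot)\bigr)\,d\mu_v
             - \tfrac{1}{2} \iint r_v\,d\mu_v\,d\mu_v \,.
\end{equation}
We use the same letter for a point of~$C(F)$ and its image in~$G_v$. For $x \neq y$
in~$C(F)$, the number $(x,y)_a$ is the sum of $\sum_v g_v(x,y)$ and the intersection
number of the two sections on the minimal regular model. So
\begin{equation} \label{E:lower}
  (x,y)_a \ge \sum_v g_v(x,y) \,.
\end{equation}
Let $\Omega$ be the admissible canonical class. We have $(x,x)_a = -(x,\Omega)_a$,
and on classes of degree zero, $-(\cdot,\cdot)_a$ is the N\'eron--Tate pairing
$\langle \cdot,\cdot \rangle$. Write $[x]$ for the class of $x - \Omega/2$
in $J(F) \otimes \Q$. Expanding $\langle [x],[x] \rangle$, $\langle [y],[y] \rangle$
and $\langle [x],[y] \rangle$ by these rules, we obtain
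\begin{equation} \label{E:hodge}
  (x,y)_a + \tfrac{1}{8} (\Omega,\Omega)_a
    = \tfrac{1}{4} \langle [x],[x] \rangle + \tfrac{1}{4} \langle [y],[y] \rangle
        - \langle [x],[y] \rangle \,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:global}]
  Suppose that there is no place of theta type. Then every edge of the dual graph of
  every stable fiber is a loop or a bridge. There is at least one such edge, because
  the moduli space of curves of genus~$2$ is affine and $C$ is not isotrivial.
  Let $e$ run through the edges at all places, and let $\ell_e$ be the length of~$e$.
  By Moriwaki's computation~\cite{Moriwaki},
  \[ (\Omega,\Omega)_a = \sum_{\text{loops}} \frac{\ell_e}{30}
                          + \sum_{\text{bridges}} \frac{2 \ell_e}{5} \,.
  \]
  The resistance between two points of~$G_v$ is the sum of the resistances between
  their retractions to the edges. So~\eqref{E:green} also splits into a sum over the
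  edges, and we can write
  \[ \sum_v g_v(x,y) + \tfrac{1}{8} (\Omega,\Omega)_a = \sum_e \Phi_e(x,y) \,, \]
  where $\Phi_e(x,y)$ depends only on the retractions of $x$ and~$y$ to~$e$.
  These functions are as follows.

  On a bridge, $\iota$ acts trivially, and $\mu_v$ retracts to the measure with mass~$1/2$
  at each end. This gives
  \begin{equation} \label{E:bridge}
    \Phi_e(x,y) = \tfrac{3}{10} \ell_e - \tfrac{1}{2} \operatorname{dist}(x,y) \,.
  \end{equation}
  We parameterize a loop by $s \in [-1,1]$, with the vertex at~$0$ and with $\pm 1$
  identified; then $\iota$ acts by $s \mapsto -s$. The retraction of~$\mu_v$ has mass~$1/2$
  at the vertex, and its remaining mass is uniformly distributed. The resistance is
  $r(s,s') = \tfrac{1}{2} \ell_e \bigl(|s-s'| - \tfrac{1}{2}(s-s')^2\bigr)$, where
  $|\cdot|$ is now the usual absolute value. We find
  \begin{align}
    \Phi_e(s,s') &= \frac{\ell_e}{40} - \frac{r(s,s')}{2} + \frac{r(s,0) + r(s',0)}{4} \notag \\
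       &= \frac{\ell_e}{2} \Bigl(\frac{1}{20} + M(s,s') - \frac{s s'}{2}
                 - \frac{|s| + |s'|}{4} + \frac{s^2 + {s'}^2}{8}\Bigr) \,, \label{E:loop}
  \end{align}
  where $M(s,s') = \min\{|s|,|s'|\}$ if $s s' > 0$ and $M(s,s') = 0$ otherwise.

  All points~$x$ of our packet have the same class~$[x]$; put $h = \langle [x],[x] \rangle$.
  We choose a set $\Sigma \subseteq C(F)$ of $n$ non-Weierstrass points of the packet and
  a weight~$b$. If the packet is not the hyperelliptic one, we take $(n,b) = (13,4)$.
  Otherwise $h = 0$, and the non-Weierstrass points of the packet come in pairs, so there
  are at least eight of them in~$C(F)$; we then take $(n,b) = (8,5)$. Set
  \[ \Psi_e = \sum_{\substack{x,y \in \Sigma \\ x \neq y}} \Phi_e(x,y)
               + b \sum_{x \in \Sigma} \Phi_e(x, \iota x) \,,
  \]
  the first sum being over ordered pairs. Since $[\iota x] = -[x]$, we get from
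  \eqref{E:lower} and~\eqref{E:hodge} in both cases that
  \[ \sum_e \Psi_e \le -\tfrac{1}{2} n(n-1) h + \tfrac{3}{2} b n h = 0 \,. \]
  So it is enough to show that $\Psi_e > 0$ for every~$e$.

  The distances between $n$ points of a bridge, summed over ordered pairs, add up to at
  most $n^2 \ell_e/2$. So~\eqref{E:bridge} gives
  $\Psi_e/\ell_e \ge \tfrac{3}{10} n(n-1+b) - \tfrac{1}{4} n^2 > 0$.

  On a loop, let $s_1, \ldots, s_n$ be the positions of the points of~$\Sigma$. Put
  $c_1 = (n+1+b)/2$ and $c_2 = (n+1+3b)/2$. By~\eqref{E:loop},
  \[ \frac{2 \Psi_e}{\ell_e}
       = \frac{n(n-1+b)}{20} + \sum_{j,j'=1}^n \Bigl(M(s_j,s_{j'}) - \frac{s_j s_{j'}}{2}\Bigr)
           - c_1 \sum_{j=1}^n |s_j| + \frac{c_2}{2} \sum_{j=1}^n s_j^2 \,,
  \]
  where the double sum includes the diagonal. For $0 \le u \le 1$, let $k_\pm(u)$ be the
  number of~$j$ with $\pm s_j > u$, and let $k = k_+ + k_-$. By the Cauchy--Schwarz
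  inequality, the double sum is
  \[ \int_0^1 (k_+^2 + k_-^2)\,du - \frac{1}{2} \Bigl(\int_0^1 (k_+ - k_-)\,du\Bigr)^2
       \ge \frac{1}{2} \int_0^1 k^2\,du \,.
  \]
  We also have $\sum |s_j| = \int_0^1 k\,du$ and $\sum s_j^2 = \int_0^1 2uk\,du$.
  Minimizing the integrand over $k \ge 0$ for each~$u$, we conclude that
  \[ \frac{2 \Psi_e}{\ell_e}
       \ge \frac{n(n-1+b)}{20} + \int_0^1 \Bigl(\frac{k^2}{2} - (c_1 - c_2 u) k\Bigr)\,du
       \ge \frac{n(n-1+b)}{20} - \frac{c_1^3}{6 c_2} \,.
  \]
  The last expression is $\tfrac{52}{5} - \tfrac{243}{26} = \tfrac{137}{130}$ for
  $(n,b) = (13,4)$ and $\tfrac{24}{5} - \tfrac{343}{72} = \tfrac{13}{360}$ for
  $(n,b) = (8,5)$. Both are positive.
\end{proof}


\section{The case of transcendental moduli} \label{S:exact}

Let $S$ be the quasi-projective variety over~$\bar{\Q}$ that parameterizes curves of
genus~$2$ with a level~$3$ structure and $13$ distinct points $x_1, \ldots, x_{13}$.
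The differences $x_j - x_1$ for $2 \le j \le 13$ define a section~$s$ of the twelfth
power of the relative Jacobian over~$S$.

\begin{proposition} \label{P:finite}
  For every $N \ge 1$, the closed subset $Z_N = \{N s = 0\}$ of~$S$ is finite.
\end{proposition}

\begin{proof}
  Suppose that $Z_N$ contains an irreducible curve~$Y$. Over~$\C(Y)$ we obtain a curve~$C$
  of genus~$2$ with $13$ points in one torsion packet, and $C$ has semistable reduction
  over a finite extension~$F$. If $C$ is not isotrivial, then it has theta type at some
  place of~$F$ by Proposition~\ref{P:global}. Embedding the completion of~$F$ at this place
  into~$K$, we get a contradiction to Proposition~\ref{P:local}.

  So $Y$ lies over a single point of the moduli space of curves with level structure.
  Each $x_j - x_1$ is then a constant nonzero $N$-torsion point. The difference map
  $C \times C \to J$ has finite fibers over nonzero points, since $C$ is not invariant
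  under a nonzero translation. So all $x_j$ are constant on~$Y$, which is impossible.
\end{proof}

\begin{theorem} \label{T:main}
  Let $C$ be a curve of genus~$2$ over an algebraically closed field of characteristic
  zero. If $C$ cannot be defined over~$\bar{\Q}$, then every torsion packet on~$C$ has at
  most $12$ points.
\end{theorem}

\begin{proof}
  Thirteen points in a packet give a point of some~$Z_N$. By Proposition~\ref{P:finite},
  every point of~$Z_N$ is defined over~$\bar{\Q}$.
\end{proof}

We now show that the bound is attained. The method of producing torsion by writing a
sextic in several ways as a square plus a product of given linear factors is classical;
compare the work of Lepr\'evost~\cite{Leprevost} and Ogawa~\cite{Ogawa}.

\begin{example} \label{E:twelve}
  Put $a = t x^3$ and $b = (1-t)(1-x)^3$, and consider
  \[ C_t \colon y^2 = f(x) = (1 - a - b)^2 - 4ab \,. \]
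  The polynomial~$f$ is monic of degree~$6$, with $f(0) = t^2$ and $f(1) = (1-t)^2$.
  Let $t \neq 0, 1$. Near a root, $f$ is the product of the four functions
  $1 \pm \sqrt{a} \pm \sqrt{b}$, no two of which vanish together. So at a multiple root we
  have, for suitable square roots, $\sqrt{a} + \sqrt{b} = 1$ and $\sqrt{a}/x = \sqrt{b}/(1-x)$.
  This gives $\sqrt{a} = x$ and $\sqrt{b} = 1-x$, hence $x = 1/t$ and $1 - x = 1/(1-t)$,
  and so $t^2 - t + 1 = 0$. Thus $C_t$ has genus~$2$ whenever $t(1-t)(t^2-t+1) \neq 0$.
  The fiber at $t = 0$ is $y^2 = ((1-x)^3 - 1)^2$, a singular stable curve, so the
  family is not isotrivial.

  Let $P_0 = (0,-t)$ and $P_1 = (1,1-t)$, and let $P_\infty$ be the point at infinity with
  $y/x^3 = 1$. With $G = x^3 + 3(1-t)(x^2 - x) - t$, we have
  \[ f = (1 - a - b)^2 - 4ab = (b - a - 1)^2 - 4a = G^2 + 12 (1-t) x^4 (1-x) \,. \]
  So the equations $y = 1-a-b$, $y = b-a-1$ and $y = G$ cut out the tricanonical divisors
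  \[ 3\,\iota P_0 + 3 P_1, \qquad 3 P_0 + 3\,\iota P_\infty \qquad\text{and}\qquad
     4 P_0 + P_1 + P_\infty \,.
  \]
  In $J \otimes \Q$, the first two give $[P_1] = [P_0] = [P_\infty]$, and the third gives
  $6 [P_0] = 0$. So the hyperelliptic packet contains $P_0$, $P_1$, $P_\infty$, their images
  under~$\iota$, and the six Weierstrass points. For transcendental~$t$ it has exactly
  $12$ points by Theorem~\ref{T:main}.
\end{example}


\section{Application to curves over number fields} \label{S:height}

Let $\mathcal{A} \to Y$ be an abelian scheme of relative dimension~$g$ over a smooth
irreducible quasi-projective variety over~$\bar{\Q}$, let $s$ be a section, and let $h$
be the height on~$Y$ given by a projective embedding. Locally on~$Y(\C)$, the coordinates
of~$s$ with respect to a basis of the period lattice define the real-analytic
\emph{Betti map} to~$(\R/\Z)^{2g}$. Its fibers are complex analytic sets.
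We use the following case of the height inequality of Dimitrov, Gao and
Habegger~\cite[Theorem~1.6 and Appendix~B]{DGH}. If the Betti map has rank $2 \dim Y$ at
some point, then there are constants $c > 0$ and~$c'$ such that the N\'eron--Tate height
satisfies
\begin{equation} \label{E:DGH}
  \hat{h}(s(y)) \ge c\,h(y) - c'
\end{equation}
for all algebraic points~$y$ of a dense open subset of~$Y$.

\begin{lemma} \label{L:height}
  Let $s$ be a section of an abelian scheme over a quasi-projective variety~$V$
  over~$\bar{\Q}$. Assume that $\{N s = 0\}$ is finite for every $N \ge 1$. Then the
  set $Z \subseteq V(\bar{\Q})$ of points where $s$ is torsion has bounded height.
\end{lemma}

\begin{proof}
  We show by induction on the dimension that $Z \cap Y$ has bounded height for every
  irreducible locally closed $Y \subseteq V$. This is clear if $Y$ is a point. Otherwise
  the induction hypothesis allows us to remove proper closed subsets. So we can assume
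  that $Y$ is smooth, and also that it contains a point $y_0 \in Z$.

  By assumption, $y_0$ is isolated in its fiber under the Betti map. Choose a small closed
  coordinate ball~$D$ around~$y_0$ whose boundary does not meet this fiber. For $y$ close
  to~$y_0$, the fiber through~$y$ avoids the boundary as well. Its intersection with~$D$ is
  then a compact analytic subset of the open ball, hence finite. Take such a point~$y$ at
  which the Betti map has its generic rank. By the constant rank theorem, this rank
  is~$2 \dim Y$. So \eqref{E:DGH} applies. It bounds the height of the points of~$Z$ in a
  dense open subset of~$Y$, and the induction hypothesis covers the complement.
\end{proof}

Fix a projective embedding of the coarse moduli space of curves of genus~$2$, and write
$h(C)$ for the absolute logarithmic height of the point that corresponds to~$C$.

\begin{theorem} \label{T:height}
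  There is a constant~$B$ with the following property. If $C$ is a curve of genus~$2$
  over~$\bar{\Q}$ with $h(C) > B$, then every torsion packet on~$C$ has at most $12$ points.
  This is false for every~$B$ if $12$ is replaced by a smaller number.
\end{theorem}

\begin{proof}
  By Proposition~\ref{P:finite} and Lemma~\ref{L:height}, the union of the sets~$Z_N$ has
  bounded height in~$S$. Hence so does its image in the moduli space. For the last claim,
  note that $h(C_t)$ is unbounded for $t \in \Q$ in Example~\ref{E:twelve}.
\end{proof}

Northcott's theorem now gives the following.

\begin{corollary} \label{C:deg}
  Let $d \ge 1$. Up to isomorphism over~$\bar{\Q}$, only finitely many curves of genus~$2$
  over number fields of degree at most~$d$ have a geometric torsion packet with more than
  $12$ points. Infinitely many curves over~$\Q$ have one with exactly $12$ points.
\end{corollary}


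\section{Application to the Legendre family} \label{S:Legendre}

We return to the sets~$T(\alpha,\beta)$. Suppose that $\lambda \neq \mu$ are elements of
$T(\alpha,\beta)$ different from $\alpha$ and~$\beta$. The associated bielliptic curve
has a packet of at least $14$ points, so by Theorems \ref{T:main} and~\ref{T:height} it is
defined over~$\bar{\Q}$ and has bounded height. To include the cases where $\lambda$
or~$\mu$ equals $\alpha$ or~$\beta$, it is shorter to combine Lemma~\ref{L:height} directly
with Stoll's theorem. The result confirms Conjectures 26 and~27 of~\cite{Stoll}.

\begin{corollary} \label{C:Stoll}
  There is a constant~$B'$ such that, whenever $\lambda \neq \mu$ are elements
  of~$T(\alpha,\beta)$, the numbers $\alpha$, $\beta$, $\lambda$ and~$\mu$ are algebraic of
  height at most~$B'$. In particular, for each~$d$, only finitely many pairs $(\alpha,\beta)$
  of numbers of degree at most~$d$ satisfy $\#T(\alpha,\beta) \ge 2$.
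\end{corollary}

\begin{proof}
  Let $V$ be the variety of quadruples $(\alpha,\beta,\lambda,\mu)$ with entries different
  from $0$ and~$1$ and with $\alpha \neq \beta$, $\lambda \neq \mu$, together with a choice of
  points with $x$-coordinates $\alpha$ and~$\beta$ on each of $E_\lambda$ and~$E_\mu$.
  These four points define a section~$s$ of $E_\lambda^2 \times E_\mu^2$ over~$V$.
  At a complex point of $\{N s = 0\}$ we have $\#T(\alpha,\beta) \ge 2$, so $\alpha$
  and~$\beta$ are algebraic by~\cite[Proposition~20]{Stoll}. Then $\lambda$ and~$\mu$ are
  algebraic too; see~\cite[Section~3]{Stoll}. A variety over~$\bar{\Q}$ all of whose complex
  points are algebraic is finite. So Lemma~\ref{L:height} applies, and the last statement
  follows from Northcott's theorem.
\end{proof}


\section{Speculations on the exceptional curves}

The curves excluded in Theorem~\ref{T:height} form an infinite set. This is because points
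in one orbit of the automorphism group become torsion together, so that a single condition
on the moduli can add many points to a packet. Fu and Stoll~\cite[Section~4]{FS} work out
what this heuristic predicts for each automorphism group. The largest prediction in a family
of positive dimension is~$22$, which Poonen's curves realize. This suggests the following
question, which we have not been able to answer.

\begin{question}
  Are there only finitely many complex curves of genus~$2$ with a torsion packet of more
  than $22$ points?
\end{question}

By the relative Manin--Mumford theorem of Gao and Habegger~\cite{GH}, infinitely many such
curves would produce a family on which the marked points satisfy many linear relations
identically. Proposition~\ref{P:finite} rules out the case in which all their differences are
torsion. The remaining cases would need versions of Propositions \ref{P:local}
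and~\ref{P:global} for subgroups of small positive rank.


\end{document}
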